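\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Fsum}{\mathfrak{F}_{\Sigma}}

\begin{document}

\title{A maximum principle for the fixed points\\ of inhomogeneous smoothing transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
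\maketitle

\begin{abstract}
We study the non-negative solutions to $X\stackrel{d}{=}C+\sum_{i\ge1}T_iX_i$, where the coefficients $C,T_1,T_2,\ldots$ are random and non-negative. Alsmeyer and Meiners described all of them by appealing to a theorem on the homogeneous equation, whose proof uses the limit theory of general branching processes. We give a short proof of their description under the same assumptions, including the homogeneous part. The term $C$ is removed by a pathwise subtraction. The limit theory is replaced by an elementary maximum principle, which compares the Laplace transforms of two solutions near the origin. The same argument covers the boundary case and the case in which the $X\log X$ condition fails.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(C,T)=(C,T_1,T_2,\ldots)$ be a sequence of non-negative random variables. A distribution on $[0,\infty)$ is a fixed point of the associated smoothing transform if
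\begin{equation}\label{eq:FP}
X\stackrel{d}{=}C+\sum_{i\ge1}T_iX_i
\end{equation}
whenever $X,X_1,X_2,\ldots$ are i.i.d.\ with this distribution and independent of $(C,T)$. We identify distributions with their Laplace transforms and write $\Fsum(C,T)$ for the set of fixed points. Thus a Laplace transform $\psi$ belongs to $\Fsum(C,T)$ iff
\begin{equation}\label{eq:FE}
\psi(t)=\E e^{-tC}\prod_{i\ge1}\psi(tT_i)\qquad(t\ge0).
\end{equation}
The equation is called homogeneous if $C=0$.

\begin{example}[Discounted population of a Galton--Watson process]\label{exa:GW}
Let $(Z_n)_{n\ge0}$ be a Galton--Watson process with $Z_0=1$ and $1<\E Z_1<\infty$, and let $0<c<1/\E Z_1$. Then $\sum_{n\ge0}c^nZ_n$ solves \eqref{eq:FP} with $C=1$ and $T_i=c\1_{\{i\le Z_1\}}$. There are further solutions, all with infinite mean.
\end{example}

The main theorem of Alsmeyer and Meiners \cite[Theorem 8.1]{AM}, restated as Theorem \ref{thm:main} below, determines $\Fsum(C,T)$. Its proof has two parts. The first is a bijection between $\Fsum(C,T)$ and $\Fsum(0,T)$, obtained earlier in a more restricted setting by R\"uschendorf \cite{Rue}. The second and much harder part is the description of $\Fsum(0,T)$. It is quoted from Alsmeyer, Biggins and Meiners \cite{ABM}, who build on \cite{DL,BK97,Liu,Iks,BK05} and use Nerman's theory of general branching processes \cite{Ner} to control sums over a family of stopping lines.

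The simplest treatment of the homogeneous equation known to us is that of Alsmeyer and Mallein \cite{AMal}. They bound a solution by passing to the limit along stopping lines. They then identify it through the harmonic functions of a random walk or, in the boundary case, of a killed random walk. Their theorems require the additive or the derivative martingale to have a non-zero limit, and an extension beyond this is only indicated in a remark. So they do not yield the whole of \cite[Theorem 8.1]{AM}. For instance, they do not apply to Example \ref{exa:GW} when $\E Z_1\log^+Z_1=\infty$.

We prove both parts in full. The new step is Lemma \ref{lem:max}: if $\varphi$ and $\tilde\varphi$ are non-trivial homogeneous solutions, then the positive part of $1-(1-\tilde\varphi)/(1-\varphi)$ is bounded at each point by an average of its values at smaller points, and therefore obeys a maximum principle. Together with regular variation, this forces $(1-\tilde\varphi)/(1-\varphi)$ to converge at the origin (along the lattice, if there is one), and the theorem follows. We need no limit theorem along stopping lines, no derivative martingale and no classification of harmonic functions. Apart from textbook facts we quote only two existence results, (E1) and (E2) in Section \ref{sec:description}, which are also used in \cite{ABM}. Devices taken from earlier work are credited where they appear.

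The paper proceeds as follows. Section \ref{sec:WBM} introduces the branching model, and Section \ref{sec:disintegration} removes the inhomogeneous term. The theorem is stated in Section \ref{sec:description}. Section \ref{sec:ladder} reduces the homogeneous equation to one with weights less than one, Section \ref{sec:max} contains the maximum principle and its consequences, and Section \ref{sec:proof} completes the proof. Section \ref{sec:remarks} collects some remarks, among them a short proof of the necessary condition for existence found in \cite{AM}.

\section{Weighted branching and tree processes}\label{sec:WBM}

Our notation follows \cite{AM}. Attach i.i.d.\ copies $(C(v),T(v))$ of $(C,T)$ to the vertices of the tree $\V:=\bigcup_{n\ge0}\N^n$, the copy at the root $\varnothing$ being $(C,T)$ itself, and put $\bT:=(T(v))_{v\in\V}$. Write $|v|$ for the generation of $v$. Let $\A_n$ be the $\sigma$-algebra generated by the weights with $|v|<n$, and $\A_\infty$ the one generated by all weights. Define $L(\varnothing):=1$ and $L(vi):=L(v)T_i(v)$. If $\Psi$ is a function of the weights, $[\Psi]_v$ denotes the same function evaluated on the subtree rooted at $v$. For example,
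\begin{equation}\label{eq:W*}
W^*:=\sum_{v\in\V}L(v)C(v)\qquad\text{satisfies}\qquad W^*=C+\sum_{i\ge1}T_i[W^*]_i.
\end{equation}

By a \emph{tree process} we mean a family $(X(v))_{v\in\V}$ of finite non-negative random variables, possibly on an enlarged probability space, with two properties. First,
\begin{equation}\label{eq:RTP}
X(v)=C(v)+\sum_{i\ge1}T_i(v)X(vi)\quad\text{almost surely}\qquad(v\in\V).
\end{equation}
Second, for each $n$, the labelled subtrees $(C(vw),T(vw),X(vw))_{w\in\V}$, $|v|=n$, are i.i.d.\ copies of the whole labelled tree and independent of $\A_n$. A \emph{homogeneous tree process} is defined in the same way, with $C(v)$ omitted from \eqref{eq:RTP}.

The root value of a tree process solves \eqref{eq:FP}. Conversely, every $P\in\Fsum(C,T)$ is the root law of a tree process, as observed by Aldous and Bandyopadhyay \cite[Lemma 6]{AB}. Indeed, place i.i.d.\ variables with law $P$ in generation $n$, independently of the weights, and use \eqref{eq:RTP} to define $X(v)$ for $|v|<n$. Since $P$ is a fixed point, the resulting joint laws of $(C(v),T(v))_{|v|<n}$ and $(X(v))_{|v|\le n}$ are consistent in $n$, and Kolmogorov's extension theorem applies. The same holds in the homogeneous case.

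\section{Disintegration by subtraction}\label{sec:disintegration}

Take a tree process for $\psi\in\Fsum(C,T)$. Iteration of \eqref{eq:RTP} gives
\[
\E\big[e^{-tX(\varnothing)}\,\big|\,\A_n\big]
=\exp\Big(-t\sum_{|v|<n}L(v)C(v)\Big)\prod_{|v|=n}\psi(tL(v)).
\]
The right-hand side depends only on $\psi$ and the weights. Its almost sure limit $M(t)$ is called the \emph{disintegration} of $\psi$. By martingale convergence,
\begin{equation}\label{eq:M}
M(t)=\E\big[e^{-tX(\varnothing)}\,\big|\,\A_\infty\big]>0\quad\text{almost surely},\qquad \E M(t)=\psi(t).
\end{equation}
With this formula, Theorems 3.1 and 4.4 of \cite{AM} come down to subtracting a particular solution of the linear system \eqref{eq:RTP}.

\begin{theorem}\label{thm:corr}
The set $\Fsum(C,T)$ is non-empty iff $W^*<\infty$ almost surely. In that case, the relation
\begin{equation}\label{eq:corr}
M(t)=e^{-tW^*}M_{\mathrm{hom}}(t)\quad\text{almost surely}\qquad(t\ge0)
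\end{equation}
is a bijection between the disintegrations $M$ of elements of $\Fsum(C,T)$ and the disintegrations $M_{\mathrm{hom}}$ of elements of $\Fsum(0,T)$.
\end{theorem}

\begin{proof}
If $X$ is a tree process, iteration of \eqref{eq:RTP} gives $X(v)\ge[W^*]_v$. Hence $W^*$ is finite and, by \eqref{eq:W*}, $Y(v):=X(v)-[W^*]_v$ is a homogeneous tree process. Conversely, if $W^*$ is finite and $Y$ is a homogeneous tree process (for instance $Y=0$), then $X(v):=[W^*]_v+Y(v)$ is a tree process. In both directions \eqref{eq:corr} follows from \eqref{eq:M}, because $W^*$ is $\A_\infty$-measurable.
\end{proof}

\section{The set $\Fsum(C,T)$}\label{sec:description}

Put $N:=\sum_{i\ge1}\1_{\{T_i>0\}}$ and $m(\theta):=\E\sum_{i:T_i>0}T_i^\theta$. We assume that
\begin{equation}\tag{A3b}\label{A3}
\text{for some }\alpha\in(0,1],\quad m(\alpha)=1<m(\beta)\text{ for all }\beta\in[0,\alpha).
\end{equation}
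This implies the conditions (A1) and (A2) of \cite{AM}, namely $\Prob(T\in\{0,1\}^{\N})<1$ and $\E N>1$. We also assume at least one of the following:
\begin{gather}
\E\sum_{i\ge1}T_i^\alpha\log T_i\in(-\infty,0)\ \text{ and }\
\E\Big(\sum_{i\ge1}T_i^\alpha\Big)\log^+\Big(\sum_{i\ge1}T_i^\alpha\Big)<\infty;\tag{A4a}\label{A4a}\\
N<\infty\text{ almost surely and }m(\theta)<\infty\text{ for some }\theta\in[0,\alpha).\tag{A4b}\label{A4b}
\end{gather}
These assumptions stay in force until the end of Section \ref{sec:proof}.

Let $\G$ be the smallest closed multiplicative subgroup of $\R_{>0}$ that almost surely contains all positive $T_i$. It equals either $\R_{>0}$ or $r^{\mathbb Z}$ for some $r>1$. Let $\mathfrak P$ be the set of functions $h:\R_{>0}\to\R_{>0}$ such that $h(st)=h(t)$ for all $s\in\G$, $t>0$, and $t\mapsto h(t)t^\alpha$ has a completely monotone derivative. If $\G=\R_{>0}$, these are the positive constants. At $t=0$ we read $h(t)t^\alpha$ as $0$.

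\begin{theorem}\label{thm:main}
Assume \eqref{A3}, one of \eqref{A4a} and \eqref{A4b}, and $W^*<\infty$ almost surely. Then there is a finite, non-negative, $\bT$-measurable random variable $W$ with $\Prob(W>0)>0$ and
\begin{equation}\label{eq:W}
W=\sum_{i\ge1}T_i^\alpha[W]_i\quad\text{almost surely}
\end{equation}
such that $\Fsum(C,T)$ consists exactly of the functions
\begin{equation}\label{eq:family}
\psi(t)=\E\exp\big(-tW^*-h(t)t^\alpha W\big),\qquad h\in\mathfrak P\cup\{0\}.
\end{equation}
Different $h$ give different fixed points.
\end{theorem}

This is \cite[Theorem 8.1]{AM}, with two points of wording adjusted. Complete monotonicity is required of the derivative of $h(t)t^\alpha$, as in \cite{ABM}. The value $h=0$, which gives $W^*$ and is allowed in \cite[Eq.~(8.2)]{AM}, is listed explicitly.

One inclusion is a routine check.

\begin{lemma}\label{lem:easy}
Let $W^*<\infty$ almost surely, and let $W$ be any finite, non-negative, $\bT$-measurable solution to \eqref{eq:W}. Then every function in \eqref{eq:family} belongs to $\Fsum(C,T)$.
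\end{lemma}

\begin{proof}
Put $b(t):=h(t)t^\alpha$. For $x,y\ge0$, the function $e^{-tx-b(t)y}$ is completely monotone and tends to $1$ at $0$, so it is the Laplace transform of a distribution on $[0,\infty)$ \cite[Section XIII.4]{Fel}. The same is then true of the mixture $\psi$. By \eqref{eq:W*}, \eqref{eq:W} and the invariance of $h$,
\[
tW^*+b(t)W=tC+\sum_{i\ge1}\big(tT_i[W^*]_i+b(tT_i)[W]_i\big).
\]
Exponentiating and conditioning on $\A_1$ gives \eqref{eq:FE}.
\end{proof}

We quote the following two existence results.
\begin{itemize}
\item[(E1)] (Biggins \cite{Big77}, Lyons \cite{Lyo}.) Under \eqref{A3} and \eqref{A4a}, the martingale limit $W^{(\alpha)}:=\lim_n\sum_{|v|=n}L(v)^\alpha$ has mean $1$. It satisfies \eqref{eq:W}, since Fatou's lemma gives ``$\ge$'' and the means agree.
\item[(E2)] (Liu \cite[Theorem 1.1]{Liu}.) If \eqref{A3} holds and $N<\infty$ almost surely, then $\Fsum(0,T)$ contains a distribution other than $\delta_0$.
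\end{itemize}
The second serves only to ensure that $W$ does not vanish. Define
\[
\cD:=\{1-\varphi:\ \varphi\in\Fsum(0,T),\ \varphi\not\equiv1\}.
\]
This set is non-empty, by (E2) or by (E1) and Lemma \ref{lem:easy} with $C=0$. It is stable under $g\mapsto g(\lambda\,\cdot)$ for $\lambda>0$. Each $g\in\cD$ is continuous, strictly increasing and concave with $g(0)=0$, so that
\begin{equation}\label{eq:concave}
s\le g(st)/g(t)\le1\qquad(0<s\le1,\ t>0).
\end{equation}

\section{Reduction to weights less than one}\label{sec:ladder}

The next lemma is a known reduction, see \cite{BK05} and \cite{ABM}. We include its proof.

\begin{lemma}\label{lem:ladder}
There is a random sequence $(A_j)_{j\ge1}$ in $[0,1)$, with intensity measure $\mu(B):=\E\sum_j\1_B(A_j)$ on $(0,1)$, such that:
\begin{itemize}
\item[(a)] $\varphi(t)=\E\prod_j\varphi(tA_j)$ for all $\varphi\in\Fsum(0,T)$ and $t\ge0$;
\item[(b)] $\int s^\alpha\mu(ds)=1$, and the closed group generated by the support of $\mu$ is $\G$;
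\item[(c)] $\int s^\vartheta(1+|\log s|)\,\mu(ds)<\infty$ for $\vartheta=\alpha$ if \eqref{A4a} holds, and for some $\vartheta\in(0,\alpha)$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(S_n)_{n\ge0}$ be the random walk started at $0$ with step law given by $\E f(S_1)=\E\sum_{i:T_i>0}T_i^\alpha f(-\log T_i)$, and let $\tau:=\inf\{n:S_n>0\}$. We use the facts on ladder variables in \cite[Section XII.2]{Fel}. Under \eqref{A4a} we have $0<\E S_1<\infty$, so $\tau<\infty$ almost surely and $\E S_\tau<\infty$.

Under \eqref{A4b}, $\E e^{\gamma S_1}=m(\alpha-\gamma)\in(1,\infty)$ for $0<\gamma\le\alpha-\theta$. Thus $\Prob(S_1>0)>0$ and, on letting $\gamma\downarrow0$, $0\le\E S_1<\infty$. Again $\tau<\infty$ almost surely. With $\sigma:=\inf\{n\ge1:S_n\le0\}$, the duality lemma gives
\[
\E e^{\gamma S_\tau}\le\E e^{\gamma S_1}\sum_{n\ge0}\E[e^{\gamma S_n};\tau>n]
=\E e^{\gamma S_1}\sum_{k\ge0}\big(\E[e^{\gamma S_\sigma};\sigma<\infty]\big)^k.
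\]
This is finite because $S_1$ is not almost surely $0$. If \eqref{A4a} fails, fix such a $\gamma$ and put $\vartheta:=\alpha-\gamma/2$.

Let $\cL$ be the set of $v$ such that $0<L(v)<1$ and $L\ge1$ at all strict ancestors of $v$. Let $\cB_n$ be the set of $v$ in generation $n$ such that $L\ge1$ at $v$ and all its ancestors. Summing over one generation at a time gives the many-to-one formulae
\[
\E\sum_{v\in\cL}L(v)^\alpha f(-\log L(v))=\E f(S_\tau)\quad(f\ge0),\qquad
\E\sum_{v\in\cB_n}L(v)^\alpha=\Prob(\tau>n).
\]
Let $(A_j)$ list the numbers $L(v)\1_{\{v\in\cL\}}$, $v\in\V$, in a fixed order. The first formula gives (c) and $\int s^\alpha\mu(ds)=1$. The second gives $\Prob(\cB_n\ne\emptyset)\to0$. By induction on $n$,
\[
\varphi(t)=\E\prod_{v\in\cL,\,|v|\le n}\varphi(tL(v))\prod_{v\in\cB_n}\varphi(tL(v)).
\]
On $\{\cB_n=\emptyset\}$ the integrand equals $\prod_j\varphi(tA_j)$, so (a) follows.

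Finally, $\mu$ is carried by $\G$. Conversely, suppose that a closed additive group $\Gamma$ contains $S_\tau$ almost surely. Since $S_\tau=S_1$ on $\{S_1>0\}$, the positive steps lie in $\Gamma$. After a first step $x\le0$, all further steps up to time $\tau$ are positive with positive probability. Hence almost every such $x$ lies in $\Gamma$ too, which proves (b).
\end{proof}

Fix $\vartheta$ as in (c). Following \cite{BK97,Iks}, we apply the telescoping identity $1-\prod_jx_j=\sum_j(1-x_j)\prod_{i<j}x_i$ to (a). For $g=1-\varphi\in\cD$ it gives
\begin{equation}\label{eq:linear}
g(t)=\int g(ts)\,\mu_t(ds),\qquad\text{where}\quad
\mu_t(B):=\E\sum_j\1_B(A_j)\prod_{i<j}\varphi(tA_i).
\end{equation}
The measures $\mu_t$ on $(0,1)$ depend on $g$, and they increase to $\mu$ as $t\downarrow0$.

\section{Comparing solutions near the origin}\label{sec:max}

The three lemmata of this section all rest on \eqref{eq:linear}. The first is the maximum principle. Its hypothesis is that, for some $K<\infty$,
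\begin{equation}\label{eq:P}
g(st)\le Ks^\vartheta g(t)\qquad(0<s,t\le1).
\end{equation}
The second lemma shows that this always holds. We put $\sup\emptyset:=0$.

\begin{lemma}\label{lem:max}
Let $g\in\cD$ satisfy \eqref{eq:P}, let $H$ be $\G$ or $\R_{>0}$, and let $\varepsilon>0$. Then there is $\delta\in(0,1)$ such that, for all $\tilde g\in\cD$ and $u\in(0,1]$, the function $\rho:=(1-\tilde g/g)^+$ satisfies
\[
\sup_{H\cap[\delta u,1]}\rho\ \le\ \sup_{H\cap[\delta u,u]}\rho+\varepsilon.
\]
\end{lemma}

\begin{proof}
For $x_j,y_j\in[0,1]$, exchanging one factor at a time shows that
\[
\prod_jy_j-\prod_jx_j\le\sum_j(y_j-x_j)^+\prod_{i<j}x_i.
\]
Take $x_j=1-g(tA_j)$ and $y_j=1-\tilde g(tA_j)$, take expectations and divide by $g(t)$. This yields
\begin{equation}\label{eq:sub}
\rho(t)\le\int\rho(ts)\,Q_t(ds),\qquad Q_t(ds):=\frac{g(ts)}{g(t)}\,\mu_t(ds).
\end{equation}
By \eqref{eq:linear}, $Q_t$ is a probability measure on $\G\cap(0,1)$. By \eqref{eq:P}, it is bounded by the finite measure $\pi(ds):=Ks^\vartheta\mu(ds)$ for all $t\le1$. Choose $q\in(0,1)$ with $\pi((q,1))\le1/2$, and put
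\[
I_k:=H\cap[\delta u,\,1\wedge uq^{-k}],\qquad r_k:=\sup_{I_k}\rho\qquad(k\ge0).
\]
Let $t\in I_{k+1}\setminus I_k$ and $s\in\G\cap(0,1)$. If $s\ge\delta q^k$, then $ts\in I_{k+1}$, and if also $s\le q$, then $ts\in I_k$. Since $\rho\le1$, \eqref{eq:sub} gives
\[
\rho(t)\le r_k+\tfrac12(r_{k+1}-r_k)+\pi((0,\delta q^k)).
\]
This bound is trivial for $t\in I_k$, so $r_{k+1}-r_k\le2\pi((0,\delta q^k))$. Summing over $k$, we obtain
\[
\sup_kr_k-r_0\le2\int_{(0,\delta)}\Big(1+\frac{\log s}{\log q}\Big)\pi(ds).
\]
The right-hand side involves neither $\tilde g$ nor $u$, and it tends to $0$ with $\delta$ by Lemma \ref{lem:ladder}(c).
\end{proof}

\begin{lemma}\label{lem:P}
Every $g\in\cD$ satisfies \eqref{eq:P} for some $K$.
\end{lemma}

\begin{proof}
Put $D(t):=g(t)/t^\vartheta$. Since $D$ is positive and continuous on $(0,1]$, it suffices to bound $D(x)/D(y)$ over $0<x\le y\le t_0$ for some $t_0>0$.

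\smallskip\noindent
\textsc{Case 1.} $\vartheta<\alpha$. Then $\int s^\vartheta\mu(ds)>1$, so there are $t_0,\eta\in(0,1)$ with $\int_{[\eta,1)}s^\vartheta\mu_{t_0}(ds)>1$. By \eqref{eq:linear}, $D(z)>\min_{[\eta z,z]}D$ for all $z\le t_0$. A point $z$ that minimises $D$ on $[x,y]$ must therefore satisfy $\eta z<x$. As $g$ increases, $D(x)\le\eta^{-\vartheta}D(z)\le\eta^{-\vartheta}D(y)$.

\smallskip\noindent
\textsc{Case 2.} $\vartheta=\alpha$, so that \eqref{A4a} holds. By (E1) and Lemma \ref{lem:easy}, the function $g_0(t):=1-\E\exp(-t^\alpha W^{(\alpha)})$ belongs to $\cD$. It is concave in $t^\alpha$, so $ct^\alpha\le g_0(t)\le t^\alpha$ on $(0,1]$ with $c:=g_0(1)>0$. In particular, $g_0$ satisfies \eqref{eq:P}. Take $\delta$ from Lemma \ref{lem:max} for $g_0$, $H=\R_{>0}$ and $\varepsilon=1/2$.

Given $0<x\le y$, put $u:=g(x)^{1/\alpha}$ and $\tilde g(t):=g(tx/(\delta u))$. On $[\delta u,u]$ we have $\tilde g\ge g(x)=u^\alpha\ge g_0$. The lemma gives $\tilde g\ge g_0/2$ on $[\delta u,1]$, and hence $\tilde g(t)\ge\frac c2(1\wedge t^\alpha)$ for all $t\ge\delta u$. At $t=\delta uy/x$ this reads
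\[
g(y)\ge\frac c2\big(1\wedge\delta^\alpha y^\alpha D(x)\big).
\]
If $g(t_0)<c/2$ and $y\le t_0$, it follows that $D(x)\le2c^{-1}\delta^{-\alpha}D(y)$.
\end{proof}

We turn to regular variation. Deriving it from subsequential limits is standard \cite{DL,BK97,Iks}, and the choice of an extremal limit is borrowed from the classical proof of the Choquet--Deny lemma \cite[Section XI.2]{Fel}. The bound \eqref{eq:P} justifies the passage to the limit.

\begin{lemma}\label{lem:RV}
For $g\in\cD$, we have $G_t(s):=g(ts)/g(t)\to s^\alpha$ as $t\downarrow0$, uniformly for $s$ in compact subsets of $\G$.
\end{lemma}

\begin{proof}
By \eqref{eq:concave}, the functions $x\mapsto\log G_t(e^x)$ are $1$-Lipschitz and vanish at $0$. So the set of $s$ with $G_t(s)\to s^\alpha$ is closed, and the convergence is uniform on its compact subsets. This set is also a group, since $G_t(ss')=G_{ts}(s')G_t(s)$. By Lemma \ref{lem:ladder}(b), it remains to show that it contains each $a\in(0,1)$ in the support of $\mu$.

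Write $\limsup_{t\downarrow0}G_t(a)=a^\beta$, where $\beta\in[0,1]$ by \eqref{eq:concave}. By the Arzel\`a--Ascoli theorem, there are $t_n\downarrow0$ such that $G_{t_n}$ converges to a continuous non-decreasing function $G>0$ with $G(1)=1$ and $G(a)=a^\beta$. By \eqref{eq:linear},
\[
G_t(x)=\E\sum_jG_t(xA_j)\prod_{i<j}\varphi(txA_i),
\]
and for $t,x\le1$ the $j$th term is at most $KA_j^\vartheta$. Dominated convergence gives
\begin{equation}\label{eq:G}
G(x)=\int G(xs)\,\mu(ds)\qquad(0<x\le1).
\end{equation}
The continuous function $F(x):=a^\beta G(x)-G(ax)$ also solves \eqref{eq:G}. It is non-negative because $G(ax)/G(x)=\lim_nG_{t_nx}(a)\le a^\beta$. Since $a$ lies in the support of $\mu$, $F(x)=0$ implies $F(ax)=0$ for $x\le1$. Starting from $F(1)=0$, we find $G(a^k)=a^{k\beta}$ for all $k\ge0$. By monotonicity, $ax^\beta\le G(x)\le x^\beta/a$ on $(0,1]$. Iterating \eqref{eq:G} $n$ times at $x=1$ now shows that
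\[
a\le\Big(\int s^\beta\mu(ds)\Big)^n\le1/a\qquad\text{for all }n.
\]
Thus $\int s^\beta\mu(ds)=1$, and $\beta=\alpha$ because $\mu$ lives on $(0,1)$. The lower limit is treated in the same way, with $-F$ in place of $F$.
\end{proof}

\begin{corollary}\label{cor:ratio}
For $g,\tilde g\in\cD$, the ratio $\tilde g(u)/g(u)$ has a limit in $[0,\infty]$ as $u\to0$ in $\G$.
\end{corollary}

\begin{proof}
Let $\rho:=(1-\tilde g/g)^+$. For fixed $\delta$, Lemma \ref{lem:RV}, applied to both functions, gives $\sup_{\G\cap[\delta u,u]}\rho\le\rho(u)+o(1)$ as $u\to0$ in $\G$. Lemmata \ref{lem:max} and \ref{lem:P} therefore yield
\[
\sup_{\G\cap(0,1]}\rho\ \le\ \liminf_{u\to0,\,u\in\G}\rho(u)+\varepsilon\qquad\text{for every }\varepsilon>0.
\]
So $1\wedge(\tilde g/g)=1-\rho$ converges. By symmetry, $1\wedge(g/\tilde g)$ converges as well. At least one of the two limits is $1$, and $\tilde g/g$ is the quotient of these two functions.
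\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

To return to the tree we need the branch weights to become small. This holds almost surely by \cite[Theorem 3]{Big98}, but a weaker statement is enough.

\begin{lemma}\label{lem:small}
$R_n:=\sup_{|v|=n}L(v)^\alpha\to0$ in probability.
\end{lemma}

\begin{proof}
Since $\E N>1$, there are $j\ne k$ with $\kappa:=\E(T_j\wedge T_k)^\alpha>0$. The variables $T_i^\alpha[R_n]_i$, $i\ge1$, have supremum $R_{n+1}$, and their sum has mean $\E R_n\le1$. The sum exceeds the supremum by at least the minimum of the $j$th and $k$th terms. Hence $\E R_n-\E R_{n+1}\ge\kappa\varepsilon\,\Prob(R_n>\varepsilon)^2$ for all $\varepsilon>0$, and the left-hand side is summable in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $g=1-\varphi\in\cD$ and, as in \cite{BK97,ABM}, define
\[
W:=\lim_{n\to\infty}\sum_{|v|=n}-\log\varphi(L(v)).
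\]
By \eqref{eq:M} with $C=0$, the limit exists and is finite almost surely, and $\E e^{-W}=\varphi(1)<1$. So $\Prob(W>0)>0$. Choose $n_k\to\infty$ with $R_{n_k}\to0$ almost surely. Recall that the positive $L(v)$ lie in $\G$ and that $-\log\varphi\sim g$ at $0$. Termwise comparison then shows that, outside one null set, for all functions $f\ge0$ with $f(0)=0$ and all $c\in[0,\infty)$,
\begin{equation}\label{eq:transfer}
\lim_{u\to0,\,u\in\G}\frac{f(u)}{g(u)}=c\qquad\text{implies}\qquad
\lim_{k\to\infty}\sum_{|v|=n_k}f(L(v))=cW.
\end{equation}
On $\{W>0\}$ this also holds for $c=\infty$.

We first verify \eqref{eq:W}. Apply \eqref{eq:transfer} in the subtree rooted at $i$ with $f(u)=-\log\varphi(T_iu)$, for which $c=T_i^\alpha$ by Lemma \ref{lem:RV}. Fatou's lemma gives
\[
W=\lim_{k\to\infty}\sum_{i\ge1}\sum_{|v|=n_k}-\log\varphi\big(T_i[L(v)]_i\big)\ \ge\ \sum_{i\ge1}T_i^\alpha[W]_i.
\]
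In the same way, $\prod_{|v|=n_k}\varphi(sL(v))\to\exp(-s^\alpha W)$ for $s\in\G$, whence $\varphi(s)=\E\exp(-s^\alpha W)$. Consequently,
\[
\E\exp\Big(-\sum_{i\ge1}T_i^\alpha[W]_i\Big)=\E\prod_{i\ge1}\varphi(T_i)=\varphi(1)=\E e^{-W},
\]
and the inequality above is an almost sure equality. By Lemma \ref{lem:easy}, all functions in \eqref{eq:family} are fixed points. They are distinct because $\Prob(W>0)>0$.

Now let $\psi\in\Fsum(C,T)$. By Theorem \ref{thm:corr}, $\psi(t)=\E e^{-tW^*}M_{\mathrm{hom}}(t)$, where $M_{\mathrm{hom}}$ is the disintegration of some $\tilde\varphi\in\Fsum(0,T)$. If $\tilde\varphi\equiv1$, then \eqref{eq:family} holds with $h=0$. Otherwise $\tilde g:=1-\tilde\varphi\in\cD$, and by Corollary \ref{cor:ratio} the limit
\[
b(t):=\lim_{u\to0,\,u\in\G}\frac{\tilde g(tu)}{g(u)}\in[0,\infty]
\]
exists for every $t>0$. Apply \eqref{eq:transfer} with $f(u)=-\log\tilde\varphi(tu)$. Since $M_{\mathrm{hom}}(t)>0$ almost surely and $\Prob(W>0)>0$, we obtain $b(t)<\infty$ and
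\[
M_{\mathrm{hom}}(t)=e^{-b(t)W}\quad\text{almost surely}.
\]
Moreover, $b(t)>0$ because $\tilde\varphi(t)<1$. Lemma \ref{lem:RV} gives $b(st)=s^\alpha b(t)$ for $s\in\G$. Finally, the functions $t\mapsto\tilde g(tu)/g(u)$ are Bernstein functions, that is, they are non-negative with a completely monotone derivative. This class is closed under finite pointwise limits \cite[Chapter 3]{SSV}. Hence $h(t):=b(t)/t^\alpha$ belongs to $\mathfrak P$, and \eqref{eq:family} holds.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

In Example \ref{exa:GW}, \eqref{A3} and \eqref{A4b} hold with $\alpha<1$ given by $c^\alpha\E Z_1=1$. The variable constructed above is $W=\lim_nZ_n|\log\varphi(c^n)|$, the Seneta--Heyde limit of the process, whether or not $\E Z_1\log^+Z_1$ is finite.

The condition $N<\infty$ in \eqref{A4b} was used only through (E2). As in \cite{ABM}, it can be replaced by the assumption that $\cD\ne\emptyset$. On the other hand, we have used concavity, through \eqref{eq:concave}. We make no claim about the monotone solutions that are not Laplace transforms, which are also treated in \cite{ABM,AMal}.

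The telescoping identity also gives the necessity statements of \cite[Theorem 6.1]{AM}, without the truncation and the three cases used there. No assumption on $T$ is needed.

\begin{proposition}
If $\Fsum(C,T)$ contains some $\psi\not\equiv1$, then $m(\beta)\le1$ for some $\beta\in[0,1]$.
\end{proposition}

\begin{proof}
Put $g:=1-\psi$, and define $\nu_t$ on $(0,\infty)$ like $\mu_t$ in \eqref{eq:linear}, with $T$ and $\psi$ in place of $A$ and $\varphi$. Since $\psi(t)\le\E\prod_i\psi(tT_i)$, we have $g(t)\ge\int g(ts)\,\nu_t(ds)$. The function $\ell(x):=-\log g(e^{-x})$ is increasing and $1$-Lipschitz, so $\ell(x_n)/x_n\to\beta\in[0,1]$ along some $x_n\to\infty$. For $x\ge y$,
\[
1\ge\int\exp\big(\ell(x)-\ell(x-\log s)\big)\,\nu_{e^{-y}}(ds).
\]
The average of the exponent over $x\in[y,x_n]$ is
\[
\frac1{x_n-y}\Big(\int_{x_n-\log s}^{x_n}\ell(x)\,dx-\int_{y-\log s}^{y}\ell(x)\,dx\Big)\ \longrightarrow\ \beta\log s.
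\]
Averaging the inequality and applying Jensen's inequality and Fatou's lemma, we obtain $\int s^\beta\nu_{e^{-y}}(ds)\le1$. As $y\to\infty$, the left-hand side increases to $m(\beta)$.
\end{proof}

\end{document}
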